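\documentclass[11pt,centertags]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\w}{\wedge}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Chern forms and sum-of-squares curvature]{Chern forms of vector bundles with sum-of-squares curvature and some applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we show that Griffiths' question on the pointwise positivity of Chern--Weil forms has an affirmative answer, in every rank and every dimension, whenever the curvature is a sum of squares. These are the decomposably positive bundles of Finski, and they include all quotients of Nakano positive bundles. The proof expresses each Schur form as an average of quaternionic determinants. It gives a property finer than weak positivity, and we prove that a canonical Thom form has this property if and only if the curvature is a sum of squares. As applications, we show that the Schur forms of Nakano and dual Nakano semipositive bundles are strongly positive, and we strengthen Wan's theorem on the third Chern form of a Griffiths positive bundle.
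\end{abstract}
\maketitle

\setcounter{section}{-1}
\tableofcontents

\section{Introduction}\label{s0}

Let $(E,h)$ be a Hermitian holomorphic vector bundle of rank $r$ over a complex manifold $M$ of dimension $n$. At a point $z\in M$, its Chern curvature $R^E$ is recorded by the real quartic polynomial
\begin{align}\label{0.1}
B(v,\xi)=\frac{1}{2\pi}\,h\big(R^E(\xi,\bar\xi)v,v\big),\qquad v\in E_z,\ \xi\in T^{1,0}_zM.
\end{align}
The following notions of semipositivity are conditions imposed on $B$ at every point.
\begin{description}
\item[P1)] \emph{Griffiths}: $B\geq0$.
\item[P2)] \emph{Decomposable}: $B$ is a sum of squares of real polynomials.
\item[P3)] \emph{Nakano}: $B=\sum_\nu|b_\nu|^2$, with $b_\nu$ linear in $v$ and in $\xi$.
\item[P4)] \emph{Dual Nakano}: $B=\sum_\mu|a_\mu|^2$, with $a_\mu$ antilinear in $v$ and linear in $\xi$.
\end{description}
We say that $(E,h)$ is \emph{Griffiths positive} if $B(v,\xi)>0$ for $v,\xi\neq0$, and \emph{decomposably positive} if {\bf P2)} holds as well. The last notion was introduced, in an equivalent form, by S. Finski \cite{Fin}.

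Each of {\bf P3)} and {\bf P4)} implies {\bf P2)}, which implies {\bf P1)}. The gap between {\bf P1)} and {\bf P2)} is Hilbert's gap between nonnegative polynomials and sums of squares. It is absent when $rn\leq6$ (cf. \cite{Wor}, \cite{Fin}). Condition {\bf P2)} is preserved by pull-backs, sums, tensor products and quotients. Hence it holds for everything that these operations produce from Nakano and dual Nakano semipositive bundles.

For a partition $\lambda=(\lambda_1\geq\cdots\geq\lambda_l)$ with $\lambda_1\leq r$, the Schur form of $(E,h)$ is
\begin{align}\label{0.2}
S_\lambda(E,h)=\det\big(c_{\lambda_i-i+j}(E,h)\big)_{1\leq i,j\leq l}.
\end{align}
Chern forms and signed Segre forms are special cases. W. Fulton and R. Lazarsfeld \cite{FL}, extending the work of S. Bloch and D. Gieseker \cite{BG}, proved that the Schur polynomials generate the cone of polynomials which are numerically positive on ample bundles. The corresponding problem for forms goes back to P. Griffiths \cite{Gr}:

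\smallskip
\emph{Does positivity of the curvature force the Schur forms to be weakly positive?}
\smallskip

For Griffiths positive bundles the answer is yes for $c_2$ (Griffiths \cite{Gr}), for the signed Segre forms (D. Guler \cite{Gu}), for a family of push-forwards from flag bundles (S. Diverio and F. Fagioli \cite{DF}), and for $c_3$ (X. Wan \cite{Wan2}). H. Feng, K. Liu and X. Wan \cite{FLW} extended the result on Segre forms to Finsler metrics, and asked for a differential geometric proof of the Fulton--Lazarsfeld theorem. Two recent counterexamples limit what can be expected. Y.-H. Du and S.-Y. Xie \cite{DX} found an ample bundle with no Griffiths semipositive metric. Du \cite{Du} found, for every $r\geq9$, a Griffiths positive metric of rank $r$ whose top Chern form is negative on an open set. So one has to ask under which curvature hypothesis all the Schur forms are positive.

The results available in arbitrary rank and degree are as follows. Positivity of all Schur forms was proved by P. Li \cite{Li} under {\bf P4)}, and by Finski \cite{Fin} for Nakano and dual Nakano positive bundles. A decomposable curvature is the sum of one tensor of each of these two types. Wan \cite{Wan1} treated the ``strongly decomposable'' case, in which the two summands are separated by a splitting of the tangent space or of the fibre. To our knowledge the general decomposable case has remained open, and it already occurs for a quotient of a Nakano positive bundle. The difficulty is that the mixed terms of the two summands can be negative (Example \ref{e1}).

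Section \ref{s1} contains notations and elementary facts. In Section \ref{s2} we settle the decomposable case (Theorem \ref{main}):

\smallskip
\emph{If the curvature is a sum of squares, then all Schur forms are weakly positive, and so are all products of Schur forms of such bundles. The positivity is strict for decomposably positive bundles.}
\smallskip

The key point is that the complex one-forms on a complex manifold carry a natural quaternionic structure $J$. When complex conjugation is replaced by $J$, the Nakano and the dual Nakano summands take the same shape. The top Chern form then becomes the expectation of the determinant of a random quaternionic matrix, and such a determinant is never negative. The same formula shows that Schur forms are strongly positive under {\bf P3)} or {\bf P4)}, which sharpens the theorems of Li and Finski.

The proof places the Schur forms in a cone of \emph{quaternionically positive} forms, lying between the strongly and the weakly positive ones. In Section \ref{s3} we show that {\bf P2)} is exactly the hypothesis that belongs to this cone. A canonical Thom form of $(E,h)$ is quaternionically positive if and only if the curvature is a sum of squares (Theorem \ref{thom}).

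In Section \ref{s4} we give applications. In particular, for an arbitrary Griffiths semipositive bundle, $c_2$ and $c_3$ stay weakly positive after multiplication by any quaternionically positive form (Theorem \ref{mixed}). We do not decide Griffiths' question under {\bf P1)} alone in the ranks $4\leq r\leq 8$ left by \cite{Du}, and we do not reprove the Fulton--Lazarsfeld theorem for arbitrary ample bundles.

Several ingredients are classical. Gaussian formulas for Euler forms appear in \cite{MQ} and \cite{Nic}. The sign of quaternionic determinants is due to Study (cf. \cite{As}). Its use after a Gaussian decoupling is known in physics as Kramers positivity \cite{WZ}. Our cone is modelled on the strongly positive forms of hypercomplex geometry \cite{AV}.

\section{Notations and some basic facts}\label{s1}

Most statements below concern a single point. So we fix a complex vector space $V$, which stands for $T^{1,0}_zM$. General references for this section are \cite{Dem} and \cite{HK}.

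On a complex $p$-plane with coordinates $z^1,\dots,z^p$, put $\vol=\prod_k\ii\,dz^k\w d\bar z^k$. A $(p,p)$-form on $V$ is \emph{weakly positive} if its restriction to every complex $p$-plane is a nonnegative multiple of $\vol$. It is \emph{strictly weakly positive} if all these multiples are positive. It is \emph{positive} if it is a sum of forms $(\ii)^{p^2}\phi\w\bar\phi$ with $\phi$ of type $(p,0)$. It is \emph{strongly positive} if the $\phi$ can be chosen to be products of $(1,0)$-forms. The weakly positive, positive and strongly positive forms make up three closed convex cones of real forms.

In a unitary frame $e_1,\dots,e_r$ of $E_z$, write
\[
\frac{\ii}{2\pi}R^Ee_j=\sum_i\Theta_{ij}e_i .
\]
Then $\Theta$ is a matrix of $(1,1)$-forms with $\overline{\Theta_{ij}}=\Theta_{ji}$, and
\[
c(E,h)=\det(I+\Theta),\qquad B(v,\xi)=-\ii\sum_{i,j}\bar v^iv^j\,\Theta_{ij}(\xi,\bar\xi).
\]
The polynomial $B$ determines $\Theta$ by polarization. We apply the terms in {\bf P1)}--{\bf P4)} to any such matrix $\Theta$, and we call it \emph{decomposable} if it satisfies {\bf P2)}.

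\begin{lemma}\label{sos}
The matrix $\Theta$ is decomposable if and only if there are $(1,0)$-forms $\alpha_{i\mu}$, $\beta_{i\nu}$ such that
\begin{align}\label{1.1}
\Theta_{ij}=\ii\sum_\mu\alpha_{i\mu}\w\bar\alpha_{j\mu}+\ii\sum_\nu\beta_{j\nu}\w\bar\beta_{i\nu}.
\end{align}
The decomposable matrices form a closed convex cone.
\end{lemma}

\begin{proof}
Equation (\ref{1.1}) is equivalent to
\begin{align}\label{1.2}
B(v,\xi)=\sum_\mu\Big|\sum_i\bar v^i\alpha_{i\mu}(\xi)\Big|^2+\sum_\nu\Big|\sum_iv^i\beta_{i\nu}(\xi)\Big|^2,
\end{align}
which is a sum of squares.

Conversely, let $B=\sum q_k^2$. The terms of highest degree in $v$ cannot cancel in this sum, nor can those of lowest degree, and the same holds for $\xi$. Hence each $q_k$ is real bilinear. So $q_k=\mathrm{Re}(a_k+b_k)$, with $a_k$ as in {\bf P4)} and $b_k$ as in {\bf P3)}. Now $B$ is invariant under $(v,\xi)\mapsto(e^{\ii s}v,e^{\ii t}\xi)$. Averaging over $s$ and $t$ gives $B=\frac12\sum(|a_k|^2+|b_k|^2)$, which is (\ref{1.2}).

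The two sums in (\ref{1.1}) range over two cones of semipositive Hermitian forms. The total trace of $\Theta$ is nonnegative and proper on both cones, so their sum is closed.
\end{proof}

The first sum in (\ref{1.1}) is the dual Nakano part and the second is the Nakano part.

\begin{lemma}\label{perm}
Decomposable semipositivity and dual Nakano semipositivity are each preserved by pull-backs, orthogonal sums, tensor products and quotients, with the induced metrics.
\end{lemma}

\begin{proof}
The shape (\ref{1.1}), with or without its second sum, is preserved by pull-back, unitary conjugation, addition, block diagonal sums and passage to a principal submatrix. The curvature of a tensor product is $\Theta\otimes I+I\otimes\Theta'$. In an adapted unitary frame, the curvature of a quotient is a principal submatrix of $\Theta$ plus a term
\begin{align}\label{1.3}
\ii\sum_\mu\alpha_{i\mu}\w\bar\alpha_{j\mu},
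\end{align}
where $\sqrt{2\pi}\,\alpha$ is the second fundamental form of the kernel (\cite{Dem}, Chap. V, \S14).
\end{proof}

For the convenience of the reader, we include proofs of the next two classical lemmas.

\begin{lemma}[Study]\label{study}
For complex $p\times p$ matrices $P$ and $Q$, one has
\[
\det\begin{pmatrix}P&Q\\-\bar Q&\bar P\end{pmatrix}\geq0 .
\]
\end{lemma}

\begin{proof}
The matrix commutes with the antilinear map $j(x,y)=(\bar y,-\bar x)$ of $\C^{2p}$, and $j^2=-1$. So $j$ exchanges the generalized eigenspaces of conjugate eigenvalues. The generalized eigenspace of a real eigenvalue is stable under $j$, and therefore has even dimension. Thus the product of all the eigenvalues is nonnegative.
\end{proof}

Let $D_k(X)$ denote the upper left $k\times k$ minor of a matrix $X$.

\begin{lemma}\label{avg}
For each partition $\lambda$ with $\lambda_1\leq r$ there is a positive integer $d_\lambda$ such that
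\begin{align}\label{1.4}
S_\lambda(E,h)=d_\lambda\int_{U(r)}D_{\lambda_1}(g^{-1}\Theta g)\w\cdots\w D_{\lambda_l}(g^{-1}\Theta g)\,dg,
\end{align}
where $dg$ is the Haar probability measure. For $\lambda=(1^l)$ one has $d_\lambda=\binom{r+l-1}{l}$.
\end{lemma}

\begin{proof}
Let $\rho$ be the irreducible subrepresentation of $\bigotimes_i\Lambda^{\lambda_i}\C^r$ generated by the unit highest weight vector $x=\bigotimes_i(e_1\w\cdots\w e_{\lambda_i})$. Let $d_\lambda$ be its dimension. Its highest weight is the conjugate partition of $\lambda$. By the dual Jacobi--Trudi formula (\cite{Mac}, Chap. I, \S3), $\tr\rho(X)$ is the determinant (\ref{0.2}) formed from the coefficients of $\det(I+tX)$.

On the other hand, $\langle\rho(X)x,x\rangle=\prod_iD_{\lambda_i}(X)$. By Schur's lemma,
\[
\int_{U(r)}\langle\rho(g^{-1}Xg)x,x\rangle\,dg=\frac{\tr\rho(X)}{d_\lambda}.
\]
This is a polynomial identity in the entries of $X$. So it remains true for the mutually commuting two-forms $\Theta_{ij}$. For $\lambda=(1^l)$, the representation $\rho$ is the $l$-th symmetric power.
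\end{proof}

\section{Chern forms and Schur forms from quaternionic determinants}\label{s2}

In this section we prove the main theorem. Every complex one-form on $V$ can be written uniquely as $u=a+\bar b$, with $a$ and $b$ of type $(1,0)$. Set
\begin{align}\label{2.1}
Ju=\bar a-b .
\end{align}
The map $J$ is antilinear, satisfies $J^2=-1$, and commutes with pull-backs by complex linear maps. Write a vector of $V\oplus\bar V$ as $c=(\xi,\bar\eta)$, and put $jc=(\eta,-\bar\xi)$. Then $u(c)=a(\xi)+\overline{b(\eta)}$, and so
\begin{align}\label{2.2}
(Ju)(c)=\overline{u(jc)} .
\end{align}
For complex one-forms $u_1,\dots,u_p$, define
\begin{align}\label{2.3}
\sigma(u_1,\dots,u_p)=(\ii\,u_1\w Ju_1)\w\cdots\w(\ii\,u_p\w Ju_p).
\end{align}
We denote the component of type $(p,p)$ of a $2p$-form $\sigma$ by $[\sigma]$.

\begin{defn}
A $(p,p)$-form is \emph{quaternionically positive} if it lies in the closed convex cone generated by the forms $[\sigma(u_1,\dots,u_p)]$.
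\end{defn}

\begin{lemma}\label{cone}
Strongly positive forms are quaternionically positive, and quaternionically positive forms are weakly positive. Quaternionic positivity is preserved by complex linear pull-backs and by exterior products.
\end{lemma}

\begin{proof}
For a $(1,0)$-form $a$ one has
\begin{align}\label{2.4}
a\w Ja=\bar a\w J\bar a=a\w\bar a .
\end{align}
This gives the first assertion.

On a complex $p$-plane, write $u_i=\sum_k(P_{ik}dz^k+Q_{ik}d\bar z^k)$. Then $Ju_i=\sum_k(-\bar Q_{ik}dz^k+\bar P_{ik}d\bar z^k)$. Hence the restrictions of $\sigma$ and of $[\sigma]$ to this plane are both equal to
\begin{align}\label{2.5}
\det\begin{pmatrix}P&Q\\-\bar Q&\bar P\end{pmatrix}\vol .
\end{align}
The second assertion now follows from Lemma \ref{study}.

The statement on pull-backs is clear. Finally, let $\rho_t$ be the pull-back by the scalar $e^{\ii t}$. Then $[\sigma(u)]$ is the average over $t$ of $\sigma(\rho_tu)$. So $[\sigma(u)]\w[\sigma(u')]$ is the average of the forms $[\sigma(\rho_tu,u')]$.
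\end{proof}

We now return to (\ref{1.1}). For each $i$, list the one-forms $\alpha_{i\mu}$ and $\bar\beta_{i\nu}$ as $\varphi_{i1},\dots,\varphi_{iN}$, in an order independent of $i$. Since
\[
\bar\beta_{i\nu}\w J\bar\beta_{j\nu}=-\bar\beta_{i\nu}\w\beta_{j\nu}=\beta_{j\nu}\w\bar\beta_{i\nu},
\]
the two sums in (\ref{1.1}) merge into one:
\begin{align}\label{2.6}
\Theta_{ij}=\ii\sum_{s=1}^N\varphi_{is}\w J\varphi_{js}.
\end{align}
Let $\gamma_1,\dots,\gamma_N$ be independent standard complex Gaussian variables, and set
\begin{align}\label{2.7}
u_i=\sum_s\gamma_s\varphi_{is},\qquad\text{so that}\qquad Ju_i=\sum_s\bar\gamma_sJ\varphi_{is}.
\end{align}

\begin{lemma}\label{wick}
If $\Theta$ is a decomposable $k\times k$ matrix, then
\begin{align}\label{2.8}
\det\Theta=\mathbb{E}\,\sigma(u_1,\dots,u_k).
\end{align}
In particular, $\det\Theta$ is quaternionically positive. It is strongly positive if $\Theta$ is Nakano or dual Nakano semipositive.
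\end{lemma}

\begin{proof}
The moments of the $\gamma_s$ are given by Wick's formula
\[
\mathbb{E}\big(\gamma_{s_1}\bar\gamma_{t_1}\cdots\gamma_{s_k}\bar\gamma_{t_k}\big)=\sum_{\pi\in\mathfrak{S}_k}\prod_{i=1}^k\delta_{s_i,t_{\pi(i)}} .
\]
Apply it to the expansion of $u_1\w Ju_1\w\cdots\w u_k\w Ju_k$. In the term indexed by $\pi$, the factor $\varphi_{i\,s_i}$ is paired with $J\varphi_{\pi(i)\,s_i}$. Permute the one-forms in the even positions so that each pair becomes adjacent. This produces the sign of $\pi$. Therefore
\[
\mathbb{E}\,\sigma(u_1,\dots,u_k)=\sum_\pi\mathrm{sgn}(\pi)\prod_{i=1}^k\Big(\ii\sum_s\varphi_{is}\w J\varphi_{\pi(i)s}\Big),
\]
which equals $\det\Theta$ by (\ref{2.6}).

Since $\det\Theta$ has type $(k,k)$, it is also the expectation of $[\sigma(u_1,\dots,u_k)]$. So it is quaternionically positive. If only one of the sums in (\ref{1.1}) is present, then each $u_i$ has pure type. In that case $\sigma(u_1,\dots,u_k)$ is strongly positive by (\ref{2.4}).
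\end{proof}

A decomposably positive matrix may lie on the boundary of the decomposable cone. So strict positivity needs a separate argument.

\begin{lemma}\label{strict}
If $\Theta$ is a decomposably positive $k\times k$ matrix and $k\leq\dim V$, then $\det\Theta$ is strictly weakly positive.
\end{lemma}

\begin{proof}
The hypothesis passes to subspaces of $V$, so we may assume $\dim V=k$. Consider the linear map
\[
A(\gamma)=(u_1,\dots,u_k,Ju_1,\dots,Ju_k):V\oplus\bar V\longrightarrow\C^{2k}.
\]
It depends real linearly on $\gamma\in\C^N$. By (\ref{2.5}) and (\ref{2.8}), we have $\det\Theta=\mathbb{E}(\det A(\gamma))\,\vol$, and the integrand is continuous and nonnegative.

Suppose that $\det\Theta=0$. Then every $A(\gamma)$ is singular. Choose $\gamma^0$ for which the rank $m$ of $A(\gamma^0)$ is maximal, and let $K\neq0$ be its kernel. By (\ref{2.2}), $K$ is stable under $j$.

For any $\gamma$ and any real $t$, all minors of order $m+1$ of $A(\gamma^0)+tA(\gamma)$ vanish. Choose bases in which $A(\gamma^0)=\mathrm{diag}(I_m,0)$, and differentiate these minors at $t=0$. This shows that $A(\gamma)K\subset\mathrm{im}\,A(\gamma^0)$.

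Let $(y,y')\in\C^k\times\C^k$ be a nonzero covector which annihilates $\mathrm{im}\,A(\gamma^0)$. For all $\gamma$ and all $c\in K$ we get
\[
\sum_s\gamma_s\sum_iy_i\varphi_{is}(c)+\sum_s\bar\gamma_s\sum_iy'_i(J\varphi_{is})(c)=0 .
\]
So both inner sums vanish for each $s$. By (\ref{2.2}) and $jK=K$, the vanishing of the second one means that $\sum_i\bar y'_i\varphi_{is}$ is zero on $K$. Take $v=\bar y$ if $y\neq0$, and $v=y'$ otherwise. Then $v\neq0$ and
\[
\sum_i\bar v^i\varphi_{is}=0\quad\text{on }K,\qquad 1\leq s\leq N.
\]
As $K$ is nonzero and stable under $j$, it contains a vector $c=(\xi,\bar\eta)$ with $\xi\neq0$. Evaluate the equations with $\varphi_{is}=\alpha_{i\mu}$ on $c$, and those with $\varphi_{is}=\bar\beta_{i\nu}$ on $jc=(\eta,-\bar\xi)$. We obtain
\[
\sum_i\bar v^i\alpha_{i\mu}(\xi)=0,\qquad\sum_iv^i\beta_{i\nu}(\xi)=0
\]
for all $\mu$ and $\nu$. By (\ref{1.2}), $B(v,\xi)=0$. This contradicts Griffiths positivity.
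\end{proof}

\begin{thm}\label{main}
Let $(E_1,h_1),\dots,(E_m,h_m)$ be decomposably semipositive bundles over a complex manifold $M$ of dimension $n$. For each $a$, let $\lambda^a$ be a partition whose parts do not exceed the rank of $E_a$. Set
\[
\Omega=S_{\lambda^1}(E_1,h_1)\w\cdots\w S_{\lambda^m}(E_m,h_m),\qquad k=\sum_a|\lambda^a| .
\]
\begin{enumerate}
\item The form $\Omega$ is quaternionically positive, and hence weakly positive, at every point.
\item If every $(E_a,h_a)$ is decomposably positive and $k\leq n$, then $\Omega$ is strictly weakly positive.
\item If each $(E_a,h_a)$ is either Nakano or dual Nakano semipositive, then $\Omega$ is strongly positive.
\end{enumerate}
\end{thm}

\begin{proof}
Fix a point, and let $\Theta_a$ be the curvature matrix of $E_a$. By Lemma \ref{avg}, $\Omega$ is a positive multiple of an average of products
\begin{align}\label{2.9}
\prod_a\prod_iD_{\lambda^a_i}(g_a^{-1}\Theta_ag_a),\qquad g_a\text{ unitary}.
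\end{align}
Each factor is the determinant of a principal submatrix of a unitary conjugate of some $\Theta_a$. Such a submatrix inherits from $\Theta_a$ each of the properties {\bf P1)}--{\bf P4)}, and also Griffiths positivity. Hence (1) and (3) follow from Lemmas \ref{wick} and \ref{cone}, together with the stability of strong positivity under products.

For (2), note that (\ref{2.9}) is the determinant of the block diagonal $k\times k$ matrix formed from these submatrices. This matrix is decomposably positive, so Lemma \ref{strict} applies to it.
\end{proof}

We close this section with two examples. Recall that every Hermitian matrix of $(1,1)$-forms is the curvature, at one point, of a metric on a trivial bundle over a small ball.

\begin{ex}\label{e1}
The mixed terms of the two summands can be negative. On $\C^2$, take $(\alpha_1,\alpha_2)=(dz^1,dz^2)$ and $(\beta_1,\beta_2)=\sqrt t\,(dz^2,-dz^1)$ in (\ref{1.1}). Then
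\[
\det\Theta=2(1-t+t^2)\,\vol .
\]
Formula (\ref{2.8}) displays this coefficient as $\mathbb{E}\,(|\gamma_1|^2-t|\gamma_2|^2)^2$.
\end{ex}

\begin{ex}\label{e2}
In Theorem \ref{main}(1), ``weakly positive'' cannot be replaced by ``positive''. On $\C^4$ with coordinates $x^1,x^2,y^1,y^2$, take $\alpha_i=dx^i$ and $\beta_i=dy^i$ for $i=1,2$. Regard $\det\Theta$ as a Hermitian matrix with respect to the standard basis of $(2,0)$-forms. Its principal submatrix indexed by $dx^1\w dy^1$ and $dx^2\w dy^2$ is
\[
\begin{pmatrix}0&-1\\-1&0\end{pmatrix},
\]
which is indefinite. A small perturbation of $\Theta$ gives a decomposably positive example.
\end{ex}

\section{The Thom form of a Hermitian vector bundle}\label{s3}

In this section we prove a converse to Theorem \ref{main}. Let $\pi:P\to M$ be the bundle of lines in $E\oplus\mathcal{O}$. We identify $M$ with the section of $P$ given by the summand $\mathcal{O}$. Equip
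\[
\mathcal{Q}=(\pi^*E\oplus\mathcal{O})/\mathcal{O}_P(-1)
\]
with the quotient metric.

\begin{defn}
The \emph{Thom form} of $(E,h)$ is the top Chern form $\tau(E,h)=c_r(\mathcal{Q})$ on $P$.
\end{defn}

The section $(0,1)$ induces a section of $\mathcal{Q}$ which vanishes exactly on $M$, and does so transversally. So $\tau(E,h)$ is Poincar\'e dual to $M$. Its restriction to $M$ is $c_r(E,h)$.

\begin{thm}\label{thom}
Let $(E,h)$ be a Hermitian holomorphic vector bundle.
\begin{enumerate}
\item The form $\tau(E,h)$ is quaternionically positive if and only if $(E,h)$ is decomposably semipositive.
\item The form $\tau(E,h)$ is positive if and only if it is strongly positive, and this happens if and only if $(E,h)$ is dual Nakano semipositive.
\item If $\tau(E,h)$ is weakly positive, then $(E,h)$ is Griffiths semipositive.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{perm}, $\mathcal{Q}$ is decomposably (resp. dual Nakano) semipositive whenever $E$ is. By Lemma \ref{wick}, $\tau(E,h)$ is then quaternionically (resp. strongly) positive. It remains to recover the curvature of $E$ from $\tau(E,h)$.

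At a point $z\in M$, the tangent space of $P$ is $V\oplus E_z$, and $\mathcal{Q}_z=E_z$. The second fundamental form of $\mathcal{O}_P(-1)$ at $z$ is the projection onto $E_z$. So by (\ref{1.3}) there is a basis $\zeta_1,\dots,\zeta_r$ of $(1,0)$-forms on $E_z$ such that
\begin{align}\label{3.1}
\tau(E,h)_z=\det(\Theta+Z),\qquad Z_{ij}=\ii\,\zeta_i\w\bar\zeta_j .
\end{align}
Put $\vol_\zeta=Z_{11}\w\cdots\w Z_{rr}$. For an $(r,r)$-form $\eta$ on $V\oplus E_z$, define $(1,1)$-forms $L(\eta)_{ij}$ on $V$ by
\begin{align}\label{3.2}
\eta\w Z_{ij}=L(\eta)_{ij}\w\vol_\zeta+(\text{terms of degree less than $2r$ in }\zeta,\bar\zeta).
\end{align}
The map $L$ is linear. It depends only on the part of $\eta$ which has bidegree $(r-1,r-1)$ in $(\zeta,\bar\zeta)$.

For $\eta=\tau(E,h)_z$ this part is $\sum_{k,l}\Theta_{kl}\w C_{kl}$, where the $C_{kl}$ are the cofactors of $Z$. Every term in the expansion of $\det Z$ is equal to $\vol_\zeta$. Therefore $Z_{ij}\w C_{kl}=(r-1)!\,\delta_{ik}\delta_{jl}\vol_\zeta$, and
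\begin{align}\label{3.3}
L\big(\tau(E,h)_z\big)=(r-1)!\,\Theta .
\end{align}

Next let $u_i=a_i+\bar b_i$ be one-forms on $V$, and let $\sigma=\sigma(\zeta_1+u_1,\dots,\zeta_r+u_r)$. The only term of $\sigma$ which contributes to $L([\sigma])_{ij}$ is obtained from $\vol_\zeta$ by substituting $u_i$ for $\zeta_i$ and $Ju_j$ for $\bar\zeta_j$. Multiply this term by $Z_{ij}$, then exchange $u_i$ with $\zeta_i$ and $Ju_j$ with $\bar\zeta_j$. The two signs cancel, and we get
\begin{align}\label{3.4}
L([\sigma])_{ij}=[\ii\,u_i\w Ju_j]=\ii\,(a_i\w\bar a_j+b_j\w\bar b_i).
\end{align}
This matrix is decomposable.

(1) Let $w_1,\dots,w_r$ be one-forms on $V\oplus E_z$. Suppose first that the $2r$ forms $w_i$, $Jw_i$ restrict to independent forms on $E_z$. Then there are combinations
\[
w'_i=\sum_k(P_{ik}w_k+Q_{ik}Jw_k)
\]
which restrict to $\zeta_i$. The forms $\sigma(w')$ and $\sigma(w)$ differ by the determinant in Lemma \ref{study}. This determinant is nonzero, hence positive. By (\ref{3.4}), $L([\sigma(w)])$ is decomposable.

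Such tuples $w$ are dense, and the decomposable cone is closed. So $L$ maps every quaternionically positive form to a decomposable matrix. Now (1) follows from (\ref{3.3}).

(2) Let $\phi$ be an $(r,0)$-form on $V\oplus E_z$. Its part of degree $r-1$ in $\zeta$ agrees with that of $(\zeta_1+a_1)\w\cdots\w(\zeta_r+a_r)$ for suitable $(1,0)$-forms $a_i$ on $V$. By (\ref{3.4}),
\[
L\big((\ii)^{r^2}\phi\w\bar\phi\big)_{ij}=\ii\,a_i\w\bar a_j .
\]
So $L$ maps positive forms to dual Nakano semipositive matrices, and (2) follows from (\ref{3.3}).

(3) For $v\in\C^r$, the form $\sum\bar v^iv^jZ_{ij}$ is strongly positive. Multiply $\tau(E,h)_z$ by it and restrict the product to $\C\xi\oplus E_z$. By (\ref{3.2}) and (\ref{3.3}), weak positivity gives $B(v,\xi)\geq0$.
\end{proof}

\begin{rem}
The converse of (3) is false for $r\geq9$, because $\tau(E,h)$ restricts to $c_r(E,h)$ and the latter is negative somewhere in Du's examples \cite{Du}. Theorem \ref{main} shows that the curvature in those examples, and in any other counterexample to Griffiths' question, is a nonnegative polynomial which is not a sum of squares.
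\end{rem}

\section{Some applications}\label{s4}

We begin with bundles which are only Griffiths semipositive. For $\eta=1$ the next theorem is due to Griffiths \cite{Gr} when $k=2$, and to Wan \cite{Wan2} when $k=3$. The normalization and the averaging over the sphere in the proof follow the idea of \cite{Wan2}.

\begin{thm}\label{mixed}
Let $(E,h)$ be Griffiths semipositive of any rank, let $k\leq3$, and let $\eta$ be a quaternionically positive form. Then $c_k(E,h)\w\eta$ is weakly positive. In particular, $\eta$ may be any product of Schur forms of decomposably semipositive bundles.
\end{thm}

\begin{proof}
For $k\leq1$ this follows from Lemma \ref{cone}, so let $k=2$ or $3$. Since $c_k$ is the sum of the principal $k\times k$ minors of $\Theta$, we may assume that $r=k$. By continuity we may assume that $\Theta$ is Griffiths positive. Let $\eta$ have type $(q,q)$. After restriction to a subspace, we may assume that $\dim V=k+q$. By linearity and continuity, it then suffices to show that $\det\Theta\w\sigma\geq0$ for a nonzero form $\sigma=\sigma(u_1,\dots,u_q)$.

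For a Hermitian $k\times k$ matrix $X$, put $\theta(X)=\tr(X\Theta)$. This real $(1,1)$-form is positive definite whenever $X\geq0$ and $X\neq0$. Define a homogeneous polynomial $p$ of degree $k$ by
\[
\theta(X)^k\w\sigma=p(X)\,\vol .
\]
By Lemma \ref{cone}, $p(X)\geq0$ for $X\geq0$.

Let $W\subset V\oplus\bar V$ be the common kernel of the forms $u_i$ and $Ju_i$. It has dimension $2k$ and is stable under $j$. Up to a nonzero constant, $p(X)$ is the Pfaffian of $\theta(X)|_W$. Consider
\[
H_X(c,c')=\ii\,\theta(X)(c,jc').
\]
For the form $\ii\,a\w\bar a$ in place of $\theta(X)$, and for $c=c'=(\xi,\bar\xi')$, this expression equals $|a(\xi)|^2+|a(\xi')|^2$. So $H_X$ is a Hermitian form, and it is positive definite whenever $\theta(X)$ is. Moreover $p(X)^2$ is a nonzero constant multiple of $\det(H_X|_W)$. We draw two conclusions:
\begin{itemize}
\item $p(X)>0$ for every nonzero $X\geq0$;
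\item for such $X$, all roots of $t\mapsto p(tI+X)$ are real and negative.
\end{itemize}

By the first conclusion, $p$ attains a minimum on $\{X>0:\det X=1\}$, say at $g^*g$. Replacing $\Theta$ by $g\Theta g^*$ preserves Griffiths positivity and does not change $\det\Theta$. So we may assume that the minimum is at $I$. After rescaling $\sigma$, we may also assume $p(I)=1$. The differential of $p$ at $I$ is then proportional to the trace, and by Euler's identity it equals the trace.

Consequently, for each unit vector $v\in\C^k$,
\[
p(tI+vv^*)=\prod_{i=1}^k(t+\mu_i),\qquad\mu_i>0,\quad\sum_i\mu_i=1 .
\]
Let $\varepsilon_l=\varepsilon_l(v)$ be the $l$-th elementary symmetric function of the $\mu_i$. Comparing coefficients of $t$, we get
\begin{align}\label{4.1}
\binom kl\,\theta(I)^{k-l}\w\theta(vv^*)^l\w\sigma=\varepsilon_l\,\vol .
\end{align}
Write $s_l=S_{(1^l)}(E,h)$, computed from the matrix $\Theta$. Then $s_1=\theta(I)$, and by Lemma \ref{avg},
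\begin{align}\label{4.2}
s_l=\binom{k+l-1}{l}\int_{|v|=1}\theta(vv^*)^l\,dv,
\end{align}
where $dv$ is the invariant probability measure.

If $k=2$, then $\det\Theta=s_1^2-s_2$. By (\ref{4.1}) and (\ref{4.2}),
\[
\det\Theta\w\sigma=\Big(\int(1-3\varepsilon_2)\,dv\Big)\vol,
\]
which is positive because $\varepsilon_2\leq1/4$. If $k=3$, then $\det\Theta=s_1^3-2s_1s_2+s_3$, and
\[
\det\Theta\w\sigma=\Big(\int(1-4\varepsilon_2+10\varepsilon_3)\,dv\Big)\vol .
\]
This is nonnegative by Schur's inequality $\varepsilon_1^3-4\varepsilon_1\varepsilon_2+9\varepsilon_3\geq0$ for three nonnegative numbers.
\end{proof}

By Whitney's formula, it follows that all Chern forms of an orthogonal sum $E'\oplus E''$ are weakly positive if $E'$ is Griffiths semipositive of rank at most $3$ and $E''$ is decomposably semipositive of any rank.

We turn to consequences of Theorem \ref{main}. For decomposable bundles, the Fulton--Lazarsfeld inequalities extend from subvarieties to currents, and no K\"ahler assumption is needed.

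\begin{cor}\label{current}
In the setting of Theorem \ref{main}, suppose that $M$ is compact. Let $T$ be a strongly positive current of bidimension $(k,k)$ with $\partial\bar\partial T=0$. Then the number
\[
\int_M\Omega\w T
\]
does not depend on the metrics and is nonnegative. It is positive if the bundles are decomposably positive and $T\neq0$.
\end{cor}

\begin{proof}
A change of metrics alters $\Omega$ by a $\partial\bar\partial$-exact form \cite{BC}. Weakly positive forms pair nonnegatively with strongly positive currents. In the strict case, fix a Hermitian form $\omega$ on $M$. By compactness, $\Omega-\epsilon\omega^k$ is weakly positive for some $\epsilon>0$, and $\int_M\omega^k\w T>0$.
\end{proof}

\begin{cor}
Let $(Q,h)$ be a quotient of a Nakano positive bundle, with the quotient metric. Then all Schur forms of $(Q,h)$ of degree at most $n$ are strictly weakly positive. Moreover, for every partition $\lambda$ of $k$,
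\[
0\leq c_k(Q,h)\leq c_{\lambda_1}(Q,h)\w\cdots\w c_{\lambda_l}(Q,h)\leq c_1(Q,h)^k
\]
in the sense of weak positivity.
\end{cor}

\begin{proof}
The bundle $(Q,h)$ is decomposably positive by Lemma \ref{perm} and (\ref{1.3}). By Pieri's rule, the successive differences in the displayed chain are nonnegative combinations of Schur forms. Now apply Theorem \ref{main}.
\end{proof}

By Kobayashi's theorem \cite{Ko}, a bundle $E$ over a compact complex manifold is ample if and only if $E^*$ carries a Finsler metric of negative curvature. From such a metric, \cite{FLW} obtains weakly positive representatives of the signed Segre classes of $E$. After a twist by the determinant, every Schur class has a representative with the strongest kind of positivity.

\begin{cor}
If $E$ is ample, then every Schur class of $E\otimes\det E$ contains a smooth closed strongly positive form. If $(E,h)$ is Griffiths semipositive, then the Schur forms of the induced metric on $E\otimes\det E$ are strongly positive.
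\end{cor}

\begin{proof}
For ample $E$, the bundle $E\otimes\det E$ admits a Nakano positive metric, by a theorem of Berndtsson \cite{Ber}. For Griffiths semipositive $(E,h)$, the induced metric on $E\otimes\det E$ is Nakano semipositive, by a theorem of Demailly and Skoda \cite{DS}. In both cases Theorem \ref{main}(3) applies.
\end{proof}

Finally, we obtain a pointwise form of Hopf's sign conjecture for a class of K\"ahler metrics.

\begin{cor}
Let $(M,g)$ be a K\"ahler manifold of complex dimension $n$, and let $K(x,y)=g(R(x,y)y,x)$ be its sectional curvature polynomial. If $K$ is a sum of squares at every point, then $c_n(TM,g)\geq0$. If $-K$ is a sum of squares at every point, then $(-1)^nc_n(TM,g)\geq0$.
\end{cor}

\begin{proof}
Let $I$ denote the complex structure. By the Bianchi identity, the polynomial $B$ of $TM$ is a positive multiple of $K(x,y)+K(x,Iy)$. So $TM$ is decomposably semipositive in the first case, and $T^*M$ is in the second. Apply Theorem \ref{main}(1).
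\end{proof}

\end{document}
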